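\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\LLL}{\mathrm{LLL}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\gF}{\mathfrak{F}}
\newcommand{\cqh}{\mathrm{c}_{\rm qh}}
\newcommand{\Psiqh}{\Psi_{\rm qh}}
\newcommand{\Phit}{\widetilde{\Phi}}
\newcommand{\Dn}{\mathscr{D}_n}
\newcommand{\Dsep}{\mathscr{D}_n^{\varnothing}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1 \rVert}

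\begin{document}

\title{Statistics transmutation via coherent states: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Tracer particles that bind to the quasi-holes of a filled Landau level change from bosons into fermions, and conversely. Lambert, Lundholm and Rougerie established this at the level of the energy of a trial state, by means of asymptotics for the Ginibre ensemble. We give a short, elementary proof of their theorem, which also removes the logarithms from its error bound. The emerging vector and scalar potentials are both controlled by one trace-norm estimate on the one-body density matrix of the bath. This estimate holds however close the tracers are, so that collisions need no separate analysis.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In two space dimensions, the exchange symmetry of a wave function can be traded for a magnetic interaction: a boson carrying one quantum of flux behaves as a fermion. A quantum Hall liquid can supply this flux. An impurity that repels the liquid digs a quasi-hole~\cite{Laughlin} in it, and other impurities perceive the missing charge as an Aharonov-Bohm flux tube~\cite{ASW,LunRou}.

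For a liquid of free fermions filling the lowest Landau level, Lambert, Lundholm and Rougerie~\cite{LLR} turned this picture into a theorem. Their proof, the only one we are aware of, studies the normalization constant of the quasi-hole state and its first two derivatives. Much of the effort goes into configurations where several impurities collide. The purpose of this paper is to show that one can dispense both with computing the normalization constant and with classifying the collisions. We use only Slater determinants, Gaussian coherent states and Newton's theorem, and we assume no result from~\cite{LLR}.

\subsection{Model}

We adopt the setting and units of~\cite{LLR}. There are $n$ tracers with coordinates $\by=(y_1,\dots,y_n)\in\R^{2n}$, also written $\w=(w_1,\dots,w_n)\in\C^n$, and $N$ bath fermions with coordinates $\z=(z_1,\dots,z_N)\in\C^N$. The field strength is set equal to $N$. The bath then essentially occupies the unit disk $\D$, and its one-body space is
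\[
\LLL:=\left\{ f\in L^2(\C) : f(z)\,e^{N|z|^2/2} \text{ is entire}\right\}.
\]
The energy is the quadratic form of
\begin{equation}\label{eq:hamil}
H:=g\sum_{k=1}^N\sum_{j=1}^n\delta(z_k-w_j)+\frac{1}{2m}\sum_{j=1}^n\left(-\ii\nabla_{y_j}-qNy_j^\perp\right)^2+W(\by),
\end{equation}
where $g,m>0$, $q\in\R$ and $(y^1,y^2)^\perp=(-y^2,y^1)$. The contact repulsion vanishes on the quasi-hole function
\begin{equation}\label{eq:Psiqh}
\Psiqh(\w;\z):=\prod_{j=1}^n\prod_{k=1}^N(w_j-z_k)\prod_{1\le k<l\le N}(z_k-z_l)\prod_{k=1}^N e^{-N|z_k|^2/2}.
\end{equation}
With $\cqh(\w):=\norm{\Psiqh(\w;\cdot)}_{L^2(\C^N)}^{-1}$, the trial state of interest is
\begin{equation}\label{eq:trial}
\Psi_\Phi(\by;\z):=\Phi(\by)\,\cqh(\w)\,\Psiqh(\w;\z),\qquad \int_{\R^{2n}}|\Phi|^2=1.
\end{equation}
Its energy will be expressed through the function $\Phit$ defined by
\begin{equation}\label{eq:gauge}
\Phi=U\Phit,\qquad U(\w):=\prod_{1\le i<\ell\le n}\frac{w_i-w_\ell}{|w_i-w_\ell|}.
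\end{equation}
As $U$ is antisymmetric, $\Phi$ and $\Phit$ have opposite statistics.

\subsection{Main result}

Only the kinetic term of~\eqref{eq:hamil} requires work. It is to be compared with the kinetic energy associated with
\[
D_j:=-\ii\nabla_{y_j}-(q-1)Ny_j^\perp .
\]
Let
\[
d=d(\by):=\min_{i\neq\ell}|y_i-y_\ell|,\qquad \delta_N:=\kappa\sqrt{\frac{\log N}{N}},
\]
and define the set of configurations inside the droplet, and its no-merging part, by
\[
\Dn:=\left\{\by\in\R^{2n}:\max_j|y_j|\le1-\delta_N\right\},\qquad
\Dsep:=\left\{\by\in\Dn: d(\by)\ge2\delta_N\right\}.
\]
Throughout, the constants implicit in $\lesssim$ depend on $n$ alone.

\begin{theorem}[\textbf{Statistics transmutation}]\label{thm:main}\mbox{}\\
Let $n\ge2$, $q\in\R$, $s>0$ and $\kappa\ge\sqrt{s+4}$, and let $N\ge3$ be such that $\delta_N<1$. Define $\Psi_\Phi$ by~\eqref{eq:trial}-\eqref{eq:gauge}, where $\Phit\in C^0(\R^{2n})$ is supported in $\Dn$ and satisfies

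\medskip

\noindent\emph{(i)} $|\Phit(\by)|\le C_{\Phit}\,|y_i-y_\ell|$ for some constant $C_{\Phit}$, all $\by$ and all $i\ne\ell$;

\medskip

\noindent\emph{(ii)} $\int_{\R^{2n}}|D_j\Phit|^2\lesssim N^s$ for all $j$.

\medskip

\noindent For each $j\in\{1,\dots,n\}$ one then has
\begin{equation}\label{eq:main}
\int_{\R^{2(N+n)}}\left|\left(-\ii\nabla_{y_j}-qNy_j^\perp\right)\Psi_\Phi\right|^2=2N+\int_{\R^{2n}}|D_j\Phit|^2+\Err(\Phit),
\end{equation}
where
\begin{equation}\label{eq:error}
|\Err(\Phit)|\lesssim\frac{C_{\Phit}^2}{N}+\frac{C_{\Phit}}{\sqrt N}\left(\int_{\Dn\setminus\Dsep}|D_j\Phit|^2\right)^{1/2}.
\end{equation}
\end{theorem}

Let us compare this statement with the original one.

\medskip

\noindent\textbf{(1)} Theorem~1.1 of~\cite{LLR} has the same hypotheses, with $\kappa$ large but unspecified. Its conclusion is~\eqref{eq:main}-\eqref{eq:error} with $1/N$ and $1/\sqrt N$ replaced by $(\log N)/N$ and $\sqrt{(\log N)/N}$. It is therefore contained in the above.

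\medskip

\noindent\textbf{(2)} The constant $2N$ in~\eqref{eq:main} is the bulk value of an emerging scalar potential. We find along the way that this potential never exceeds $2N$, wherever the tracers are. The corresponding bound in~\cite[Proposition~4.3]{LLR} is of order $N^{3/2}$.

\medskip

\noindent\textbf{(3)} The paper~\cite{LLR} also identifies the exact profile of the potentials during a binary collision (Proposition~4.2 and Theorem~4.5 there). This finer information is not needed for Theorem~\ref{thm:main} and we do not rederive it. Nor do we address the fractional case~\cite[Conjecture~1.2]{LLR}, in which the bath is no longer a Slater determinant.

\subsection{Method of proof}

The argument of~\cite{LLR} starts from an exact formula~\cite{AkeVer,Lambert} for $\cqh^{-2}$ in terms of a determinant of Ginibre kernels (see~\cite{Rougerie} for a later use of that formula). The emerging potentials are logarithmic derivatives of this quantity. One thus needs asymptotics for derivatives of the kernel, and one has to divide by a determinant that vanishes at collisions. This leads to three separate estimates: for distant tracers, for one close pair, and for all other configurations. The last one rests on additional integral representations of the potentials.

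We work instead with the one-body density matrix $P$ of the bath, in three steps.

\begin{itemize}
\item The potentials are given by the mean and the variance of $\sum_k(w_j-z_k)^{-1}$, and hence are explicit in terms of $P$ (Section~\ref{sec:calc}).

\item Let $K$ project on the first $N+n$ orbitals of the $\LLL$, and let $\psi_\zeta$ be the coherent state centered at $\zeta$. Then
\[
P\simeq K-\sum_{\ell=1}^n|\psi_{w_\ell}\rangle\langle\psi_{w_\ell}|,
\]
with a trace-norm error of order $e^{-Nd^2/2}+N^{-\kappa^2/2}$ (Section~\ref{sec:coh}). No matrix is inverted in the proof, so the bound holds for all $d>0$.

\item The mean then follows from Newton's theorem. The variance is the squared norm of a rank-one operator, and is trapped between $N$ and $N$ times a single matrix element of $P$ (Section~\ref{sec:est}).
\end{itemize}

Several ingredients are borrowed. Reading the Berry connection off the density of the liquid is the original idea of Arovas, Schrieffer and Wilczek~\cite{ASW}. The splitting of the energy in Proposition~\ref{prop:exact} is a form of~\cite[Proposition~2.1]{LLR}. Its scalar part is the quantum metric of~\cite{ProVal}, whose expression as a variance is standard (see~\cite{Kumar} for quasi-holes). The range of $P$ is a Palm subspace in the theory of determinantal processes~\cite{ShiTak}, and the action of rational functions on such subspaces is exploited in~\cite{BufQiu}. Newton's theorem for the background, and the splitting of a Cauchy integral at distance $N^{-1/2}$, already appear in~\cite[Section~4.3]{LLR}. The simplification comes from Lemma~\ref{lem:trace} and from the two-sided bound~\eqref{eq:sandwich}.

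\section{The emerging potentials as a mean and a variance}\label{sec:calc}

\subsection{Notation}

Scalar products are antilinear in their first argument. The orbitals
\[
\varphi_k(z):=\sqrt{\frac N\pi}\,\frac{(\sqrt N z)^k}{\sqrt{k!}}\,e^{-N|z|^2/2},\qquad k\ge0,
\]
form an orthonormal basis of the $\LLL$. For an operator given by a finite sum $A=\sum_k\lambda_k|f_k\rangle\langle f_k|$ with $f_k\in\LLL$, we write $\rho_A:=\sum_k\lambda_k|f_k|^2$ for the diagonal of its integral kernel. The trace norm and the Hilbert-Schmidt norm are denoted $\norm{\cdot}_1$ and $\norm{\cdot}_{\rm HS}$.

Discarding a null set, we always take $w_1,\dots,w_n$ distinct. Let
\begin{align*}
\gF&:=\mathrm{span}(\varphi_0,\dots,\varphi_{N+n-1}),\\
\gF_\w&:=\{f\in\gF: f(w_1)=\dots=f(w_n)=0\},
\end{align*}
and let $K$ and $P$ be the orthogonal projectors on $\gF$ and $\gF_\w$ respectively. The space $\gF_\w$ has dimension $N$, with basis
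\begin{equation}\label{eq:basis}
z^k\,e^{-N|z|^2/2}\prod_{\ell=1}^n(w_\ell-z),\qquad 0\le k<N.
\end{equation}
We fix the index $j$ once and for all and set
\[
w:=w_j,\qquad \nabla:=\nabla_{y_j},\qquad h(z):=\frac1{w-z}.
\]
Multiplication by $h$ maps $\gF_\w$ into $\gF$, so we may define
\begin{equation}\label{eq:mean var}
\mu(\w):=\int_\C h\,\rho_P,\qquad v(\w):=\norm{(1-P)hP}_{\rm HS}^2 .
\end{equation}
Finally, let $\be:=(1,\ii)\in\C^2$ and
\begin{equation}\label{eq:def a}
b(\w):=\mu-N\overline w+\sum_{\ell\ne j}\frac1{w-w_\ell},\qquad \ba(\w):=\Im(b\,\be)=(\Im b,\Re b).
\end{equation}
The field $\ba$ is what remains of the emerging vector potential once its uniform and Aharonov-Bohm parts are subtracted. The emerging scalar potential is $2v$.

\subsection{An exact formula for the energy}

\begin{proposition}[\textbf{Kinetic energy of the trial state}]\label{prop:exact}\mbox{}\\
Under the assumptions of Theorem~\ref{thm:main},
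\begin{equation}\label{eq:exact}
\int_{\R^{2(N+n)}}\left|\left(-\ii\nabla-qNy_j^\perp\right)\Psi_\Phi\right|^2=\int_{\R^{2n}}|(D_j+\ba)\Phit|^2+2\int_{\R^{2n}}v\,|\Phit|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\Xi:=\cqh(\w)\Psiqh(\w;\cdot)\in L^2(\C^N)$ and $X(\z):=\sum_{k=1}^Nh(z_k)$.

\medskip

\noindent\textbf{Mean and variance of $X$.} By Vandermonde's formula, $\Psiqh(\w;\cdot)$ is a multiple of the Slater determinant of the functions~\eqref{eq:basis}. Hence
\[
\Xi=u_1\wedge\dots\wedge u_N:=\frac1{\sqrt{N!}}\det\left(u_k(z_l)\right)_{k,l}
\]
for some orthonormal basis $(u_k)$ of $\gF_\w$, and
\[
X\Xi=\sum_{k=1}^N u_1\wedge\dots\wedge hu_k\wedge\dots\wedge u_N .
\]
Split $hu_k=Phu_k+(1-P)hu_k$. By antisymmetry the first parts contribute $\sum_k\langle u_k,hu_k\rangle\,\Xi=\mu\,\Xi$, whence
\[
(X-\mu)\Xi=\sum_{k=1}^N u_1\wedge\dots\wedge(1-P)hu_k\wedge\dots\wedge u_N .
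\]
All factors of the $k$-th term are orthogonal to $u_k$, which is a factor of $\Xi$ and of every other term. The terms are thus orthogonal to $\Xi$ and to one another, and
\begin{equation}\label{eq:orth}
\langle\Xi,(X-\mu)\Xi\rangle=0,\qquad \norm{(X-\mu)\Xi}^2=\sum_{k=1}^N\norm{(1-P)hu_k}^2=v .
\end{equation}

\medskip

\noindent\textbf{Differentiation.} Since $\Psiqh$ is analytic in $w$, we have $\nabla\Psiqh=\be\,X\Psiqh$. It follows that $\nabla\log\cqh=-\Re(\mu\,\be)$ and
\[
\nabla\Xi=\ii\,\Im(\mu\,\be)\,\Xi+\be\,(X-\mu)\Xi .
\]
Moreover
\[
\nabla U=\ii\,U\sum_{\ell\ne j}\Im\left(\frac{\be}{w-w_\ell}\right),\qquad y_j^\perp=\Im(\overline w\,\be).
\]
The function $\Xi$ is smooth in $(\w,\z)$, while $U$ and $\Phit$ are bounded and belong to $W^{1,1}_{\rm loc}$ (the latter by (ii)). Leibniz's rule therefore applies in the sense of distributions, and gives
\[
\left(-\ii\nabla-qNy_j^\perp\right)(U\Phit\,\Xi)=U\left((D_j+\ba)\Phit\right)\Xi-\ii\,\be\,U\Phit\,(X-\mu)\Xi .
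\]
Take the squared modulus and integrate over $\z$, using~\eqref{eq:orth} and $|\be|^2=2$. Integrating over $\by$ then yields~\eqref{eq:exact}.
\end{proof}

\section{Coherent states}\label{sec:coh}

\subsection{Basic formulae}

The material of this subsection is classical~\cite{Bargmann}. For $\zeta\in\C$, the magnetic translation
\[
(T_\zeta f)(z):=e^{\ii N\Im(z\overline\zeta)}f(z-\zeta)
\]
is a unitary map of the $\LLL$ onto itself. The coherent state $\psi_\zeta:=T_\zeta\varphi_0$ is the unit vector
\[
\psi_\zeta(z)=\sqrt{\frac N\pi}\,e^{Nz\overline\zeta-N|z|^2/2-N|\zeta|^2/2},\qquad |\psi_\zeta(z)|^2=\frac N\pi e^{-N|z-\zeta|^2}.
\]
Expanding $e^{Nz\overline\zeta}$ gives $\psi_\zeta=\sum_kc_k(\zeta)\varphi_k$ with
\[
c_k(\zeta):=\frac{(\sqrt N\,\overline\zeta)^k}{\sqrt{k!}}\,e^{-N|\zeta|^2/2}=\sqrt{\frac\pi N}\;\overline{\varphi_k(\zeta)}.
\]
Consequently, for all $f\in\LLL$,
\begin{equation}\label{eq:reprod}
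f(\zeta)=\sqrt{\frac N\pi}\,\langle\psi_\zeta,f\rangle,\qquad\text{and so}\qquad \sup_\C|f|^2\le\frac N\pi\norm f^2 .
\end{equation}
In particular $|\langle\psi_\zeta,\psi_{\zeta'}\rangle|=e^{-N|\zeta-\zeta'|^2/2}$.

The edge of the droplet enters only through the small parameter
\begin{equation}\label{eq:eps}
\eps:=e^{-N\delta_N^2/2}=N^{-\kappa^2/2}\le N^{-2-s/2}
\end{equation}
and the usual tail bound for the Poisson distribution: if $r=|\zeta|\le1-\delta_N$ then, since $r\le e^{r-1}$,
\begin{equation}\label{eq:tail}
\sum_{k\ge N}|c_k(\zeta)|^2=e^{-Nr^2}\sum_{k\ge N}\frac{N^kr^{2k}}{k!}\le r^{2N}e^{N(1-r^2)}\le e^{-N(1-r)^2}\le\eps^2 .
\end{equation}

\subsection{The density matrix of the bath}

We now show that each tracer removes one coherent state from the filled level, up to an error that remains bounded at collisions. The linear algebra involved is that of L\"owdin's symmetric orthogonalization~\cite{Lowdin}.

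\begin{lemma}[\textbf{Quasi-holes are missing coherent states}]\label{lem:trace}\mbox{}\\
Let $\w\in\Dn$ and $S:=\sum_{\ell=1}^n|\psi_{w_\ell}\rangle\langle\psi_{w_\ell}|$. Then
\begin{equation}\label{eq:trace}
P=K-S+R\qquad\text{with}\qquad\norm R_1\lesssim e^{-Nd^2/2}+\eps .
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:reprod}, a function $f\in\gF$ vanishes at $w_\ell$ if and only if it is orthogonal to $K\psi_{w_\ell}$. Hence $K-P$, which has rank $n$, is the orthogonal projector on the span of the $n$ vectors $K\psi_{w_\ell}$. The operator
\[
KSK=\sum_{\ell=1}^n|K\psi_{w_\ell}\rangle\langle K\psi_{w_\ell}|
\]
has the same range. Its eigenvalues on that range are the eigenvalues $\lambda_1,\dots,\lambda_n$ of the Gram matrix
\[
\Gamma_{i\ell}:=\langle K\psi_{w_i},K\psi_{w_\ell}\rangle=\langle\psi_{w_i},\psi_{w_\ell}\rangle-\langle(1-K)\psi_{w_i},(1-K)\psi_{w_\ell}\rangle .
\]
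Since $\norm{(1-K)\psi_{w_\ell}}\le\eps$ by~\eqref{eq:tail}, we obtain
\begin{align*}
\norm{K-P-KSK}_1&=\sum_{i=1}^n|1-\lambda_i|=\norm{1-\Gamma}_1\\
&\le\sum_{i,\ell=1}^n|\delta_{i\ell}-\Gamma_{i\ell}|\le n^2\left(e^{-Nd^2/2}+\eps^2\right).
\end{align*}
To conclude, note that $\norm{S-KSK}_1\le\norm{(1-K)S}_1+\norm{S(1-K)}_1\le2n\eps$.
\end{proof}

\section{Bounds on the emerging potentials}\label{sec:est}

\subsection{The vector potential}

\begin{proposition}[\textbf{Residual vector potential}]\label{prop:vector}\mbox{}\\
For $\w\in\Dn$ we have
\begin{equation}\label{eq:vector}
|\ba|\lesssim d^{-1}e^{-Nd^2/4}+\sqrt N\,\eps .
\end{equation}
\end{proposition}

\begin{proof}
Expanding $h$ in a geometric series shows that its average over a circle with center $\zeta$ is $(w-\zeta)^{-1}$ if $w$ lies outside the circle, and $0$ if $w$ lies inside. This gives Newton's theorem: if $\rho\in L^1\cap L^\infty$ is radial about $\zeta$, then
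\[
\int_\C h\rho=\frac1{w-\zeta}\int_{|z-\zeta|<|w-\zeta|}\rho ,
\]
the right side being read as $0$ when $\zeta=w$. We treat the three terms of $\rho_P=\rho_K-\rho_S+\rho_R$ in turn.

The density $\rho_K(z)=\frac N\pi\sum_{k<N+n}|c_k(z)|^2$ is radial about $0$. By~\eqref{eq:tail} it lies between $(1-\eps^2)N/\pi$ and $N/\pi$ for $|z|\le|w|$. Thus
\[
\left|\int_\C h\rho_K-N\overline w\right|\le N\eps^2 .
\]
The density $\rho_S$ is a sum of Gaussians centered at the points $w_\ell$. Thus
\[
\int_\C h\rho_S=\sum_{\ell\ne j}\frac{1-e^{-N|w-w_\ell|^2}}{w-w_\ell}.
\]
Lastly, for a unit vector $f\in\LLL$,~\eqref{eq:reprod} gives
\[
\int_\C|h||f|^2\le\frac N\pi\int_{|z-w|\le N^{-1/2}}|h|+\sqrt N\int_{|z-w|>N^{-1/2}}|f|^2\le3\sqrt N .
\]
The operator $R$ is self-adjoint, of finite rank, and has its range in the $\LLL$. Diagonalizing it, we get $\left|\int h\rho_R\right|\le3\sqrt N\norm R_1$.

Insert these three facts in~\eqref{eq:mean var}-\eqref{eq:def a} and use Lemma~\ref{lem:trace}:
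\[
|\ba|=|b|\lesssim N\eps^2+d^{-1}e^{-Nd^2}+\sqrt N\left(e^{-Nd^2/2}+\eps\right).
\]
This implies~\eqref{eq:vector}, because $\sqrt N\eps\le1$ and $\sqrt Nd\,e^{-Nd^2/4}\le1$.
\end{proof}

\subsection{The scalar potential}

\begin{proposition}[\textbf{Two-sided bound on the scalar potential}]\label{prop:scalar}\mbox{}\\
For all distinct $w_1,\dots,w_n\in\C$ we have $v\le N$. If $\w\in\Dn$, then also
\begin{equation}\label{eq:scalar}
N-v\lesssim d^{-2}e^{-Nd^2/4}+N\eps .
\end{equation}
\end{proposition}

\begin{proof}
We use the orthonormal basis of the $\LLL$ centered at $w$,
\[
\chi_k(z):=(T_w\varphi_k)(z)=\frac{(\sqrt N(z-w))^k}{\sqrt{k!}}\,\psi_w(z),\qquad k\ge0 .
\]
Any $f\in\gF_\w$ is orthogonal to $\chi_0=\psi_w$, and its expansion in this basis converges pointwise, both by~\eqref{eq:reprod}. Dividing that expansion by $w-z$ gives
\begin{equation}\label{eq:shift}
hf=-\sum_{k\ge1}\sqrt{\frac Nk}\,\langle\chi_k,f\rangle\,\chi_{k-1},\qquad f\in\gF_\w .
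\end{equation}
We claim that
\begin{equation}\label{eq:sandwich}
N\langle\chi_1,P\chi_1\rangle\le v\le N .
\end{equation}

For the upper bound, observe that $h\gF_\w$ consists of elements of $\gF$ vanishing at all $w_\ell$ with $\ell\ne j$. The space of all such elements has dimension $N+1$ and contains $\gF_\w$. Hence $(1-P)hP$ has rank at most one, and its Hilbert-Schmidt norm equals its operator norm. The latter is at most $\sqrt N$ by~\eqref{eq:shift}.

For the lower bound, let $(u_k)$ be an orthonormal basis of $\gF_\w$. Since $P\chi_0=0$,~\eqref{eq:shift} yields
\[
v=\sum_{k=1}^N\norm{(1-P)hu_k}^2\ge\sum_{k=1}^N|\langle\chi_0,hu_k\rangle|^2=N\sum_{k=1}^N|\langle\chi_1,u_k\rangle|^2 ,
\]
and~\eqref{eq:sandwich} is proved.

Now let $\w\in\Dn$. Combining~\eqref{eq:sandwich} with~\eqref{eq:trace},
\begin{equation}\label{eq:deficit}
1-\frac vN\le\norm{(1-K)\chi_1}^2+\langle\chi_1,S\chi_1\rangle+\norm R_1 .
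\end{equation}
Write $c_k=c_k(w)$. From $\sqrt Nz\varphi_{k-1}=\sqrt k\,\varphi_k$ we get $\langle\varphi_k,\chi_1\rangle=\sqrt k\,c_{k-1}-\sqrt Nw\,c_k$. Also $k|c_{k-1}|^2\le2N|c_{k-2}|^2$ for $k\ge2$, because $|w|\le1$. As $n\ge2$, it follows from~\eqref{eq:tail} and~\eqref{eq:eps} that
\[
\norm{(1-K)\chi_1}^2\le\sum_{k\ge N+2}\left(4N|c_{k-2}|^2+2N|c_k|^2\right)\le6N\eps^2\le6\eps .
\]
Next, by~\eqref{eq:reprod} and the inequality $te^{-t}\le e^{-t/2}$,
\[
\langle\chi_1,S\chi_1\rangle=\frac\pi N\sum_{\ell=1}^n|\chi_1(w_\ell)|^2=\sum_{\ell\ne j}N|w-w_\ell|^2e^{-N|w-w_\ell|^2}\le n\,e^{-Nd^2/2}.
\]
With Lemma~\ref{lem:trace} for the last term of~\eqref{eq:deficit}, we arrive at $N-v\lesssim Ne^{-Nd^2/2}+N\eps$. Since $Nd^2e^{-Nd^2/4}\le2$, this gives~\eqref{eq:scalar}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Expanding the square in~\eqref{eq:exact}, we see that~\eqref{eq:main} holds with
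\begin{equation}\label{eq:Err}
\Err(\Phit)=\int_{\Dn}\left(|\ba|^2-2(N-v)\right)|\Phit|^2+2\Re\int_{\Dn}\overline{\Phit}\;\ba\cdot D_j\Phit .
\end{equation}
Assumption (i) says that $|\Phit|\le C_{\Phit}\,d$. As $\Phit$ is normalized and supported in $\D^n$, it forces $C_{\Phit}\gtrsim1$. We also have
\begin{equation}\label{eq:gauss}
\int_{\D^n}e^{-Nd^2/4}\le\sum_{i<\ell}\int_{\D^n}e^{-N|y_i-y_\ell|^2/4}\lesssim\frac1N .
\end{equation}
Propositions~\ref{prop:vector} and~\ref{prop:scalar}, together with $N\eps\le N^{-1}$, therefore give
\begin{equation}\label{eq:quadratic}
\int_{\Dn}\left(|\ba|^2+2|N-v|\right)|\Phit|^2\lesssim C_{\Phit}^2\int_{\D^n}e^{-Nd^2/4}+N\eps\lesssim\frac{C_{\Phit}^2}N .
\end{equation}
This bounds the first term of~\eqref{eq:Err}. By the Cauchy-Schwarz inequality, it also shows that
\[
\int_{\Dn\setminus\Dsep}|\Phit|\,|\ba|\,|D_j\Phit|\lesssim\frac{C_{\Phit}}{\sqrt N}\left(\int_{\Dn\setminus\Dsep}|D_j\Phit|^2\right)^{1/2}.
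\]
On $\Dsep$ we have $d\ge2\delta_N\ge N^{-1/2}$ and $e^{-Nd^2/4}\le\eps^2$, so that $|\ba|\lesssim\sqrt N\eps$ by~\eqref{eq:vector}. Using the Cauchy-Schwarz inequality again, then (ii) and~\eqref{eq:eps},
\[
\int_{\Dsep}|\Phit|\,|\ba|\,|D_j\Phit|\lesssim\sqrt N\,\eps\,N^{s/2}\le N^{-3/2}\lesssim\frac{C_{\Phit}^2}N .
\]
The last three estimates add up to~\eqref{eq:error}. \qed

\section{An application}

Consider bosonic tracers with the same charge as the bath particles. For a fixed regular $\Phit$, the preceding bounds give the energy with precision $1/N$, to be compared with the rate $(\log N)/N$ in~\cite[Section~5.2]{LLR}.

\begin{corollary}[\textbf{Bosonic tracers have a fermionic energy}]\mbox{}\\
Let $q=1$ and let $W$ be bounded. Fix a normalized, antisymmetric function $\Phit$ with Lipschitz constant $L$, supported in $\{\max_j|y_j|\le\alpha\}$ for some $\alpha<1$. The state $\Psi_\Phi$ is symmetric in the tracers and, for $N$ large enough,
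\[
\left|\langle\Psi_\Phi,H\Psi_\Phi\rangle-\frac{nN}m-\int_{\R^{2n}}\left(\frac1{2m}\sum_{j=1}^n|\nabla_{y_j}\Phit|^2+W|\Phit|^2\right)\right|\lesssim\frac{L^2}{mN}.
\]
\end{corollary}

\begin{proof}
The symmetry is clear from~\eqref{eq:Psiqh}-\eqref{eq:gauge}. In~\eqref{eq:hamil}, the contact term contributes $0$ and the potential contributes $\int W|\Phit|^2$. Being antisymmetric, $\Phit$ vanishes when $y_i=y_\ell$, so (i) holds with $C_{\Phit}=L$. For large $N$ the other assumptions of Theorem~\ref{thm:main} hold with $s=1$ and $\kappa=3$. Since $|D_j\Phit|\le L$, the bounds~\eqref{eq:vector} and~\eqref{eq:gauss} give
\[
\int_{\Dn}|\Phit|\,|\ba|\,|D_j\Phit|\le L^2\int_{\Dn}d\,|\ba|\lesssim\frac{L^2}N .
\]
With~\eqref{eq:Err} and~\eqref{eq:quadratic} this shows that $|\Err(\Phit)|\lesssim L^2/N$. It remains to sum~\eqref{eq:main} over $j$ and divide by $2m$.
\end{proof}

\end{document}
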